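\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[left=3cm,right=3cm,top=2cm,bottom=2cm]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ee}{\varepsilon}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\dint}{\mathrm{d}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}

\title{Elementary Proofs of the Characterization\\ and Approximation of Operanoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
O'Reilly and Chandrasekaran characterized \emph{operanoids} as expectations of random images of an operator norm ball, and they gave a rate for approximating these bodies by finite Minkowski sums. We give short proofs of the characterization and of a corrected form of the rate. The characterization follows by sorting the summands along a space-filling curve, which also gives the description of operanoids by subspaces of $L^1$. The rate follows from a comparison with a lattice random walk. It has an explicit constant, needs no boundedness assumption, and uses no concentration inequality, covering number, or chaining. We also show that the correction is necessary: for $m\times m$ matrices with bounded entries, the factor $m^2$ in the stated rate must be $m^3$.
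\end{abstract}

\section{Introduction}

Adding finitely many affine images of the operator norm ball of $m\times m$ Hermitian matrices produces a convex body called an \emph{$m$-operatope}. Hausdorff limits of such bodies are called \emph{$m$-operanoids}. O'Reilly and Chandrasekaran \cite{OC} introduced these classes, which for $m=1$ are the zonotopes and the zonoids. Their main theorem \cite[Theorem 2]{OC} says that an origin-symmetric convex body $Z\subset\RR^d$ is an $m$-operanoid exactly when
\begin{equation}\label{e:rep}
h_Z(u)=\EE\Big\|\sum_{i=1}^d u_iA_i\Big\|_1,\qquad u\in\RR^d,
\end{equation}
for some integrable random Hermitian $m\times m$ matrices $A_1,\dots,A_d$. The theorem has a functional-analytic form \cite[Theorem 3]{OC} and a quantitative form \cite[Theorem 8]{OC}. The latter bounds the number of summands needed to approximate $Z$.

\subsection{Our Contributions}

We base both the characterization and the rate on one quantity,
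\[
w(Z):=h_Z(e_1)+\dots+h_Z(e_d).
\]
It is continuous and Minkowski additive, and on a single summand it is a norm of the defining matrices.

In Section~\ref{sec:char} we prove the main theorem and its functional-analytic form together and in full (Theorem~\ref{t:char}). The proofs in \cite{OC} use Prokhorov's theorem, the law of large numbers for random sets \cite{AV}, and an embedding theorem for separable subspaces of vector-valued $L^1$ spaces. Ours uses a Peano curve and the selection of a convergent subsequence of monotone functions.

In Section~\ref{sec:approx} we show that every origin-symmetric $m$-operanoid $Z$ is within $4w(Z)/\sqrt N$ of an $m$-operatope with $N$ summands (Theorem~\ref{t:rate}). The proof in \cite{OC} combines two applications of Hoeffding's inequality, covering numbers of the sphere, and the tail form of Dudley's inequality. We replace all of these by one elementary inequality between maxima.

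The statement of \cite[Theorem 8]{OC} needs a correction. It asserts that $cm^2L^2d^2\ee^{-2}$ summands give accuracy $\ee$ when the entries of the $A_i$ are bounded by $L$. Its proof uses the estimate
\begin{equation}\label{e:used}
\Big(\sum_{i=1}^d\|A_i\|_1^2\Big)^{1/2}\le mL\sqrt d,
\end{equation}
which does not follow from that hypothesis: a symmetric Hadamard matrix has entries $\pm1$ and trace norm $m^{3/2}$. Corollary~\ref{c:rate} gives the stated rate with $c=16$ whenever \eqref{e:used} holds, and the rate with $m^3$ in place of $m^2$ for bounded entries. Section~\ref{sec:lower} shows that the exponent $3$ cannot be lowered, so the statement as printed is false. Nothing in Sections~\ref{sec:char} and~\ref{sec:approx} depends on that counterexample.

\subsection{Related Work}

For zonoids, the representation \eqref{e:rep} is due to Vitale \cite{Vitale}, and the $L^1$ description appears in Bolker \cite{Bolker}; see also \cite[Section 3.5]{Schneider}. Hug and Reichert \cite[Section 2]{HR} prove an integral representation for general Minkowski classes. They use the additivity of the mean width, Prokhorov's theorem, and the density of discrete measures. As in \cite{OC,HR}, we rescale all summands to a common size. Passing to monotone functions on $[0,1]$ is a familiar device from Skorokhod representation \cite[Section 8.5]{Bogachev}. Our converse implication is the standard approximation by simple functions, which is also sketched in a commented-out passage of the source file of \cite{OC}.

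Approximation of zonoids by sampling is studied in \cite{BLM}. Our comparison step adapts the proof of the contraction principle \cite[Theorem 4.12]{LT}, in the form given by Meir and Zhang \cite{MZ} and extended to vectors by Maurer \cite{Maurer}. Pairing two maximizers and replacing one summand at a time are ideas from those works. Maurer's inequality, which rests on a Khintchine inequality, could be combined with symmetrization to give the rate under \eqref{e:used}. Here the normalization by $w$ lets each step use a single coordinate, and no Khintchine inequality is needed. Much deeper methods give multiplicative approximations with nearly linear dependence on $d$ for sums of norms \cite{JLLS}, and linear dependence for zonotopes \cite{RR}.

The counterexample builds on work of Regev and Vidick \cite{RV}, who showed that trace norms can force approximate anticommutation, and hence large matrix size. We follow their plan for extracting the relations. We finish with a dimension count of the kind used for quantum encodings \cite{Nayak}.

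\subsection{Notation and Terminology}

Convex bodies are nonempty, compact, and convex. We write $h_Z$ for the support function of $Z$, $B^d$ for the Euclidean unit ball, and $e_1,\dots,e_d$ for the standard basis. The Hausdorff distance is $d_H(Z,Z')=\max_{B^d}|h_Z-h_{Z'}|$. The space of Hermitian $m\times m$ matrices is $\HH^m$. The trace norm is $\|\cdot\|_1$, and $\|\cdot\|_2$ is the Frobenius or Euclidean norm.

For a tuple $A=(A_1,\dots,A_d)\in(\HH^m)^d$, set
\[
h_A(u):=\Big\|\sum_{i=1}^d u_iA_i\Big\|_1,\qquad
w(A):=\sum_{i=1}^d h_A(e_i)=\sum_{i=1}^d\|A_i\|_1 .
\]
Then $w$ is a norm on $(\HH^m)^d$, and the triangle inequality gives, for $u,v\in B^d$,
\begin{equation}\label{e:lip}
|h_A(u)-h_{A'}(u)|\le w(A-A'),\qquad
|h_A(u)-h_A(v)|\le\sum_{i=1}^d\|A_i\|_1\,|u_i-v_i| .
\end{equation}
An $m$-operatope with $N$ summands is a translate of a body with support function $h_{A^{(1)}}+\dots+h_{A^{(N)}}$. A random tuple $A$ is \emph{integrable} if $\EE\, w(A)<\infty$. By equivalence of norms, this is the condition $\EE(\sum_i\|A_i\|_2^2)^{1/2}<\infty$ of \cite{OC}. An integrable tuple \emph{defines} $Z$ if $h_Z=\EE h_A$, in which case $w(Z)=\EE\, w(A)$.

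\section{Characterizations of Operanoids}\label{sec:char}

This section proves the main theorem from two classical facts of real analysis.
\begin{itemize}
\item (Peano) Every finite-dimensional cube is a continuous image of $[0,1]$.
\item (Helly) Every sequence of nondecreasing functions $[0,1]\to[0,1]$ has a pointwise convergent subsequence.
\end{itemize}
The order of the terms in a Minkowski sum is free. Listing them along a fixed curve turns an operatope into a monotone function.

\begin{theorem}\label{t:char}
For an origin-symmetric convex body $Z\subset\RR^d$, the following are equivalent.
\begin{itemize}
\item[(a)] $Z$ is an $m$-operanoid.
\item[(b)] $h_Z=\int_0^1h_{A(t)}\,\dint t$ for a Borel map $A:[0,1]\to(\HH^m)^d$ with $w(A(t))=w(Z)$ for all $t$.
\item[(c)] $h_Z=\EE h_A$ for an integrable random tuple $A$ in $(\HH^m)^d$.
\end{itemize}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b). We may assume $Z\ne\{0\}$, so that $w(Z)>0$. Let $m$-operatopes $Z_n$ converge to $Z$. Centering $Z_n$ at the origin replaces $h_{Z_n}$ by its even part, which still converges to $h_Z$. So we may assume that each $Z_n$ is centered and that $w(Z_n)>0$.

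Fix a continuous curve $\gamma:[0,1]\to(\HH^m)^d$ that passes through every point of the unit sphere of $w$. By rescaling the nonzero summands of $Z_n$ and sorting them, we can write
\[
h_{Z_n}=\sum_j\lambda_j\,h_{\gamma(t_j)},\qquad \lambda_j>0,\quad w(\gamma(t_j))=1,\quad t_1\le t_2\le\cdots .
\]
Evaluating at $e_1,\dots,e_d$ and adding gives $\sum_j\lambda_j=w(Z_n)$. Let $q_n$ be the nondecreasing step function on $[0,1]$ that takes the values $t_j$ on consecutive intervals of lengths $\lambda_j/w(Z_n)$. Then
\[
h_{Z_n}(u)=w(Z_n)\int_0^1h_{\gamma(q_n(t))}(u)\,\dint t .
\]
Along a subsequence, $q_n$ converges pointwise to a function $q$. Since $\gamma$ is continuous and $w(Z_n)\to w(Z)$, bounded convergence gives (b) with $A(t)=w(Z)\,\gamma(q(t))$.

(b)$\Rightarrow$(c). Take $t$ uniformly distributed in $[0,1]$.

(c)$\Rightarrow$(a). Given $\ee>0$, choose a random tuple $A'$ with finitely many values and $\EE\, w(A-A')\le\ee$. Then $\EE h_{A'}$ is the support function of an $m$-operatope, which is within $\ee$ of $Z$ by \eqref{e:lip}.
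\end{proof}

The equivalence of (a) and (c) is \cite[Theorem 2]{OC}. We have also proved \cite[Theorem 3]{OC}. Indeed, (b) says that $u\mapsto\sum_iu_iA_i(\cdot)$ is a linear isometry from $(\RR^d,h_Z)$ into $L^1([0,1],\HH^m)$, where $\HH^m$ carries the trace norm. Conversely, any such isometry $T$ gives (c) with $A_i=Te_i$.

\section{Rates of Approximation}\label{sec:approx}

We now sample from the tuple given by Theorem~\ref{t:char}(b). The next lemma says that, inside a maximum, the error of one sample can be replaced by one step of a random walk. For a continuous function $f$ on $B^d$, write $M(f):=\max_{u\in B^d}f(u)$.

\begin{lemma}\label{l:step}
Suppose that $A$ defines $Z$ and that $w(A)$ is equal to a constant $w>0$. Let $\xi$ take each of the values $\pm2we_i$ with probability $h_Z(e_i)/(2w)$. Then for every continuous $f$ and each sign $\sigma\in\{\pm1\}$,
\[
\EE\, M\big(f+\sigma(h_A-h_Z)\big)\le\EE\, M\big(f+\langle\xi,\cdot\rangle\big).
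\]
\end{lemma}

\begin{proof}
Let $A'$ be an independent copy of $A$. Put $g=h_A-h_{A'}$ and $p_i=(\|A_i\|_1+\|A_i'\|_1)/(2w)$, so that $\sum_ip_i=1$. By \eqref{e:lip}, we have $g(u)-g(v)\le\sum_ip_i\cdot2w|u_i-v_i|$. Hence
\begin{align*}
M(f+g)+M(f-g)&=\max_{u,v\in B^d}\big[f(u)+f(v)+g(u)-g(v)\big]\\
&\le\sum_{i=1}^dp_i\max_{u,v\in B^d}\big[f(u)+f(v)+2w|u_i-v_i|\big]\\
&=\sum_{i=1}^dp_i\big[M(f+\langle2we_i,\cdot\rangle)+M(f-\langle2we_i,\cdot\rangle)\big].
\end{align*}
In the last step the absolute value can be dropped, because $u$ and $v$ may be exchanged.

Now take expectations. Since $\EE p_i=h_Z(e_i)/w$, the right side has mean $2\,\EE M(f+\langle\xi,\cdot\rangle)$. Since $g$ and $-g$ have the same law, the left side has mean $2\,\EE M(f+\sigma g)$. Moving the expectation over $A'$ inside the maximum shows that this is at least $2\,\EE M(f+\sigma(h_A-h_Z))$.
\end{proof}

\begin{theorem}\label{t:rate}
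Let $Z\subset\RR^d$ be an origin-symmetric $m$-operanoid. For every $N\ge1$ there is an $m$-operatope $Z_N$ with $N$ summands such that
\[
d_H(Z,Z_N)\le\frac{4\,w(Z)}{\sqrt N}.
\]
\end{theorem}

\begin{proof}
We may assume $w:=w(Z)>0$. Take $A$ from Theorem~\ref{t:char}(b) and $\xi$ from Lemma~\ref{l:step}. Let $A^{(1)},\dots,A^{(N)},\xi_1,\dots,\xi_N$ be mutually independent copies of them, and define $Z_N$ by $h_{Z_N}=\frac1N\sum_jh_{A^{(j)}}$. Fix a sign $\sigma$. For $j=1,\dots,N$ in turn, apply the lemma conditionally on all the other terms to replace $\sigma(h_{A^{(j)}}-h_Z)$ by $\langle\xi_j,\cdot\rangle$. This gives
\[
\EE\, M\Big(\sum_{j=1}^N\sigma(h_{A^{(j)}}-h_Z)\Big)\le\EE\,\|\xi_1+\dots+\xi_N\|_2\le\big(N\,\EE\|\xi\|_2^2\big)^{1/2}=2w\sqrt N .
\]
The maxima on the left for $\sigma=1$ and $\sigma=-1$ are nonnegative, since $0\in B^d$, and the larger one is $N\,d_H(Z,Z_N)$. Thus $\EE\, d_H(Z,Z_N)\le4w/\sqrt N$, and some realization of $Z_N$ satisfies the bound.
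\end{proof}

The quantity $w(Z)=\sum_i\EE\|A_i\|_1$ can be computed from any tuple that defines $Z$. This turns bounds on the matrices into bounds on the number of summands.

\begin{corollary}\label{c:rate}
Let $A$ define $Z$, let $Z_N$ be as in Theorem~\ref{t:rate}, and let $\ee>0$.
\begin{itemize}
\item[(i)] If \eqref{e:used} holds, then $d_H(Z,Z_N)\le\ee$ whenever $N\ge16\,m^2L^2d^2\ee^{-2}$.
\item[(ii)] If the entries of the $A_i$ are bounded by $L$, then $d_H(Z,Z_N)\le\ee$ whenever $N\ge16\,m^3L^2d^2\ee^{-2}$.
\end{itemize}
\end{corollary}

\begin{proof}
In case (i), the Cauchy--Schwarz inequality gives $w(Z)\le mLd$. In case (ii), we have $\|A_i\|_1\le\sqrt m\,\|A_i\|_2\le m^{3/2}L$, so $w(Z)\le m^{3/2}Ld$.
\end{proof}

Case (i) includes matrices of operator norm at most $L$. It also includes positive semidefinite matrices with entries bounded by $L$.

\section{Dependence on the Matrix Size}\label{sec:lower}

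This section shows that $m^3$ is the correct power in Corollary~\ref{c:rate}(ii).

\begin{proposition}\label{p:lower}
For each $N\ge1$ there are an integer $k$ and a constant $c_N>0$ with the following property. Let $n\ge2$ be even, $m=2^{n/2+1}$, and $d=k(n+1)$. Then there is an $m$-operanoid $Z\subset\RR^d$, defined by matrices with entries bounded by some $L>0$, such that every $m$-operatope $Z'$ with $N$ summands satisfies
\[
d_H(Z,Z')\ge c_N\,n^{-8}\,m^{3/2}L .
\]
\end{proposition}

For fixed $N$, both $n$ and $d$ are $O(\log m)$. Letting $n\to\infty$, we see that no condition $N\ge c\,m^\alpha L^2d^\beta\ee^{-2}$ with absolute constants $c$, $\beta$ and $\alpha<3$ can guarantee accuracy $\ee$.

For Hermitian $P$ we define $|P|$ and $\sgn P$ spectrally, with $\sgn0=1$, so that $\sgn P$ is a Hermitian unitary. We use the Powers--St{\o}rmer inequality \cite{PS}, which states that $\|P^{1/2}-Q^{1/2}\|_2^2\le\|P-Q\|_1$ for positive semidefinite $P,Q$. We also need a lemma on near equality in the triangle inequality.

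\begin{lemma}\label{l:near}
Let $P_1,\dots,P_r$ be Hermitian, $S=\sgn\sum_jP_j$, and $\eta=\sum_j\|P_j\|_1-\|\sum_jP_j\|_1$. Then $\|SP_j-|P_j|\|_1^2\le2\eta\|P_j\|_1$ for every $j$.
\end{lemma}

\begin{proof}
The numbers $\|P_j\|_1-\Tr(SP_j)$ are nonnegative and sum to $\eta$. For $P=P_j$, the Cauchy--Schwarz inequality gives
\[
\|(S-\sgn P)P\|_1^2\le\big\|(S-\sgn P)|P|^{1/2}\big\|_2^2\,\|P\|_1=2\big(\|P\|_1-\Tr(SP)\big)\|P\|_1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:lower}]
\emph{The body.} Let $\Gamma_0=I_{m/2}$. With $\sigma_x,\sigma_y,\sigma_z$ the Pauli matrices, put for $1\le j\le n/2$
\[
\Gamma_{2j-1}=\sigma_z^{\otimes(j-1)}\otimes\sigma_x\otimes I_2^{\otimes(n/2-j)},\qquad
\Gamma_{2j}=\sigma_z^{\otimes(j-1)}\otimes\sigma_y\otimes I_2^{\otimes(n/2-j)} .
\]
These are traceless anticommuting Hermitian unitaries. So $\sum_{i\ge1}x_i\Gamma_i$ has eigenvalues $\pm\|x\|_2$ with equal multiplicity. Let $F$ be the unitary Fourier matrix of size $m/2$, and set
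\[
G_i=\frac1m\begin{bmatrix}0&F\Gamma_i\\ \Gamma_iF^\star&0\end{bmatrix}\in\HH^m,
\qquad\text{so that}\qquad
\Big\|aG_0+\sum_{i=1}^nx_iG_i\Big\|_1=\max\{|a|,\|x\|_2\}.
\]
Each column of $\Gamma_i$ has a single nonzero entry, of modulus one. The entries of $G_i$ are therefore bounded by $\sqrt2\,m^{-3/2}$.

Let $k=2^p$ be the least power of two exceeding $16N^2$. Split $\RR^d$ into $k$ blocks $(a_\ell,x_\ell)\in\RR\times\RR^n$, indexed by $\ell\in\{\pm1\}^p$. Let $A$ equal $(kG_0,\dots,kG_n)$ in one uniformly random block and zero elsewhere. Its entries are bounded by $L=\sqrt2\,k\,m^{-3/2}$, and it defines the body $Z$ with
\[
h_Z(u)=\sum_\ell\max\{|a_\ell|,\|x_\ell\|_2\}.
\]

Let $Z'$ have $N$ summands and put $\delta=d_H(Z,Z')$. All implied constants below depend only on $N$. We must show that $n^{-8}=O(\delta)$, and we may assume $\delta\le1/2$. Centering $Z'$ does not increase its distance from $Z$. Placing its summands in diagonal blocks then gives matrices $B_{\ell,i}\in\HH^{Nm}$, $0\le i\le n$, with
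\begin{equation}\label{e:close}
\bigg|\,\Big\|\sum_{\ell,i}u_{\ell,i}B_{\ell,i}\Big\|_1-h_Z(u)\bigg|\le\delta\|u\|_2,\qquad u\in\RR^d.
\end{equation}

\emph{Approximate relations.} Write $P\approx Q$ if $\|P-Q\|_1=O(\delta^{1/2})$. Put $\rho_\ell=|B_{\ell,0}|$ and $T_{\ell,i}=\sgn B_{\ell,i}$ for $1\le i\le n$. We omit $\ell$ when working in one block.

Let $x\in\RR^n$ be a unit vector, $C=\sum_{i\ge1}x_iB_i$, and $P_\pm=(B_0\pm C)/2$. By \eqref{e:close}, Lemma~\ref{l:near} applies with $\eta=O(\delta)$ to both pairs $(P_+,P_-)$ and $(P_+,-P_-)$. It gives $\rho\approx|P_+|+|P_-|\approx|C|$. With $T=\sgn C$, it follows that
\[
T\rho\approx C\approx\rho T .
\]
In particular $T_i\rho\approx B_i\approx\rho T_i$. For $i\ne j$, take $x=(e_i+e_j)/\sqrt2$ and $H=(T_i+T_j)/\sqrt2$. Then $H\rho\approx C\approx\rho T$, so $H^2\rho\approx H\rho T\approx\rho T^2=\rho$. This says that $(T_iT_j+T_jT_i)\rho\approx0$.

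Next let $S=\sgn\sum_\ell B_{\ell,0}$ and $S_b=\sgn\sum_\ell\ell_bB_{\ell,0}$ for $1\le b\le p$. By \eqref{e:close} and Lemma~\ref{l:near}, we have $SB_{\ell,0}\approx\rho_\ell\approx\ell_bS_bB_{\ell,0}$. So the unitary $V_b=S_bS$ satisfies $V_b\rho_\ell\approx\ell_b\rho_\ell$ for every $\ell$.

Now put $R_\ell=\rho_\ell^{1/2}$, and write $P\sim Q$ if $\|P-Q\|_2=O(\delta^{1/4})$. Then
\begin{equation}\label{e:rel}
T_iRT_i\sim R,\qquad T_iT_jR\sim-T_jT_iR\quad(i\ne j),\qquad V_bR_\ell\sim\ell_bR_\ell .
\end{equation}
The first relation follows from the Powers--St{\o}rmer inequality. The other two follow from $\|YR\|_2^2=\Tr(Y\rho Y^\star)\le\|Y\|_{op}\|Y\rho\|_1$.

\emph{Approximate eigenvectors.} For $J\subseteq\{1,\dots,n\}$, let $T_J$ be the product of the $T_j$, $j\in J$, in increasing order, and let $s_i=(-1)^{|J\setminus\{i\}|}$. The set $\{i:s_i=-1\}$ is $J$ when $|J|$ is even, and the complement of $J$ when $|J|$ is odd. Since $n$ is even, $J\mapsto s$ is a bijection onto $\{\pm1\}^n$. Define $X_{\ell,s}=R_\ell T_{\ell,J}$, and note that $\|X_{\ell,s}\|_2^2=\|B_{\ell,0}\|_1\ge1/2$.

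By \eqref{e:rel} we have $(T_iR)T_j\sim\pm T_j(T_iR)$, with the plus sign exactly when $j=i$. In the product $(T_iR)T_JT_i$, move $T_iR$ to the right through $T_J$, replace $T_iRT_i$ by $R$, and move $R$ back to the left. This takes at most $2n+1$ steps, and multiplication by unitaries does not change the size of an error. Therefore
\begin{equation}\label{e:eig}
\|T_{\ell,i}X_{\ell,s}T_{\ell,i}-s_iX_{\ell,s}\|_2=O(n\delta^{1/4}),\qquad
\|V_bX_{\ell,s}-\ell_bX_{\ell,s}\|_2=O(\delta^{1/4}).
\end{equation}

\emph{Counting dimensions.} The complex $Nm\times Nm$ matrices form a Hilbert space of dimension $N^2m^2$. On this space, consider the unitary operators $\mathcal T_{\ell,i}:X\mapsto T_{\ell,i}XT_{\ell,i}$ and $\mathcal V_b:X\mapsto V_bX$, and set
\[
\mathcal Q_{\ell,s}=\frac{I+s_1\mathcal T_{\ell,1}}2\cdots\frac{I+s_n\mathcal T_{\ell,n}}2\cdot\frac{I+\ell_1\mathcal V_1}2\cdots\frac{I+\ell_p\mathcal V_p}2 .
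\]
Every unitary $\mathcal U$ satisfies $\sum_\pm(I\pm\mathcal U)^\star(I\pm\mathcal U)=4I$. Summing over $s_1,\dots,s_n,\ell_1,\dots,\ell_p$ in this order gives $\sum_{\ell,s}\mathcal Q_{\ell,s}^\star\mathcal Q_{\ell,s}=I$. This sum has trace $N^2m^2$ and has $k2^n=km^2/4>4N^2m^2$ terms. Hence some $\mathcal Q_{\ell,s}$ has operator norm less than $1/2$. Its factors are contractions, and by \eqref{e:eig} each of them moves $X_{\ell,s}$ by $O(n\delta^{1/4})$. Thus
\[
\tfrac14\le\tfrac12\|X_{\ell,s}\|_2\le\|X_{\ell,s}-\mathcal Q_{\ell,s}X_{\ell,s}\|_2=O(n^2\delta^{1/4}),
\]
and so $n^{-8}=O(\delta)$.
\end{proof}

\section{Discussion and Future Work}

The proofs of Theorems~\ref{t:char} and~\ref{t:rate} use only that $\|\cdot\|_1$ is a norm on a finite-dimensional space. They apply unchanged to Minkowski sums of linear images of any fixed origin-symmetric convex body. Two questions specific to matrices remain.

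\paragraph{Dependence on the dimension} Proposition~\ref{p:lower} determines the power of $m$ for bounded entries. What is the optimal joint dependence on $m$, $d$, and $\ee$?

\paragraph{Constant accuracy} The obstruction in Section~\ref{sec:lower} appears at a relative accuracy that is polynomially small in $d$. How large must $Nm$ be, as a function of $d$, if only a fixed relative accuracy is required?

\end{document}
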